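\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rhp}{Riemann-Hilbert Problem}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sech}{sech}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\chic}{\chi_{\mathrm{c}}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title[Small infinite-order rogue waves in the whole plane]{Small infinite-order rogue waves in the whole space-time plane}
\author{Claude}
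\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
As one of its two parameters tends to zero, a general rogue wave of infinite order keeps its $L^2$-norm and spreads out on scales set by a logarithmically large number $M$. Bilman and Miller described this limit by a modulated elliptic wave on compact sets to one side of a curve in rescaled space-time, and by finitely many solitons in a thin layer along that curve. We give an explicit approximation whose error is $O(M^{-1})$ in the entire plane, and also in $L^2(\R)$ uniformly in time. It corrects the two nearest crests of the elliptic wave by factors that measure the error in Stirling's formula. We deduce that the elliptic wave alone is not a uniform approximation, and that its error in $L^2(\R)$ is exactly of order $M^{-1/2}$, with an explicit constant. We also prove that the maximum amplitude over all space and time is $8M^{-1}-2M^{-2}\ln M+O(M^{-2})$.
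\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{General rogue waves of infinite order}
The focusing nonlinear Schr\"odinger equation
\begin{equation}
\ii\Psi_T+\tfrac12\Psi_{XX}+|\Psi|^2\Psi=0
\end{equation}
has a family of transcendental solutions that describe extreme focusing events. The first of them was found by Suleimanov \cite{Suleimanov} in a study of self-focusing, and by Bilman, Ling, and Miller \cite{BLM} as a limit of high-order rogue waves. The full family arises from high-order solitons \cite{BB}, and its basic theory is developed in \cite{BM24}. For recent work on its appearance in random multisoliton solutions and on its spectral theory, see \cite{GMM} and \cite{BLaM}. The members of the family are indexed by the matrices
\[
\mathbf G=\mathbf G(a,b):=\frac{1}{\sqrt{|a|^2+|b|^2}}\begin{bmatrix}a&b^*\\-b&a^*\end{bmatrix},\qquad a,b\in\CC\setminus\{0\},
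\]
where the asterisk is complex conjugation, and they are defined by the following problem.

\begin{rhp}
Given $(X,T)\in\R^2$, find a $2\times2$ matrix $\mathbf P(\Lambda)$ such that:
\begin{itemize}
\item[]\textbf{Analyticity:} $\mathbf P$ is analytic off the unit circle and continuous up to it from both sides.
\item[]\textbf{Jump condition:} With the circle oriented clockwise,
\[
\mathbf P_+=\mathbf P_-\ee^{-\ii(\Lambda X+\Lambda^2T+2\Lambda^{-1})\sigma_3}\mathbf G\,\ee^{\ii(\Lambda X+\Lambda^2T+2\Lambda^{-1})\sigma_3}.
\]
\item[]\textbf{Normalization:} $\mathbf P(\infty)=\I$.
\end{itemize}
\end{rhp}
The subscripts $+$ and $-$ refer to the left and right sides of a contour, and $\sigma_2,\sigma_3$ are Pauli matrices. The \emph{general rogue wave of infinite order} is $\Psi(X,T;\mathbf G):=2\ii\lim_{\Lambda\to\infty}\Lambda P_{12}(\Lambda)$.

\subsection{Dependence on parameters}
By \cite{BM24}, $\|\Psi(\diamond,T;\mathbf G)\|^2_{L^2(\R)}=8$ for all $a,b,T$, although $\Psi\to0$ pointwise as $a\to0$ or $b\to0$. Exchanging $a$ and $b$ reflects $X$, so it is enough to consider $a\to0$. Following Bilman and Miller \cite{BM}, set
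\begin{equation}
M:=-\frac12\ln\frac{|a|}{\sqrt{|a|^2+|b|^2}},\qquad
q(\chi,\tau;M):=\ee^{\ii\arg(ab)}M\Psi(M^2\chi,M^3\tau;\mathbf G(a,b)).
\end{equation}
The function $q$ depends on $(a,b)$ only through $M$. Its behavior is governed by the phase
\[
\vartheta(z):=\chi z+\tau z^2-2z^{-1}.
\]
If $\chi>-(54\tau^2)^{1/3}$, then $\vartheta$ has one critical point $\xi$ in the upper half-plane $\CC_+$, and we put $\kappa:=\Im\vartheta(\xi)$. Otherwise we put $\kappa:=0$. Since $\partial_\chi\kappa=\Im\xi$, the equation $\kappa=1$ defines a graph $\chi=\chic(\tau)$. It satisfies $\chic(\tau)\le\chic(0)=\frac18$.

To each point with $\chi>\chic(\tau)$, the paper \cite{BM} attaches branch points $\alpha,\beta\in\CC_+$ and real phases $\Delta>0$ and $\phi$, all independent of $M$. From these it builds a modulated elliptic wave $\breve\Psi(\chi,\tau;M)$, explicit in terms of theta functions. The definitions are recalled in Sections~\ref{s:curve} and~\ref{s:outer}. We extend $\breve\Psi$ by zero to $\chi\le\chic(\tau)$.

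\begin{theorem}[{\cite[Theorem 1.4 and Corollary 1.5]{BM}}]\label{t:BM}
As $M\to+\infty$, $q$ is exponentially small on compact subsets of $\chi<\chic(\tau)$, and $q=\breve\Psi+O(M^{-1})$ on compact subsets of $\chi>\chic(\tau)$. For each fixed $\tau$, $\|q-\breve\Psi\|_{L^2(\R)}\to0$.
\end{theorem}

Norms of rescaled functions are always taken in $\chi$. A second result \cite[Theorem 1.6]{BM} approximates $q$, with error $O(M^{-1/2})$, by a bounded number of solitons in a layer reaching up to $\kappa=1+O(M^{-1}\ln M)$. Neither theorem covers the zone $M^{-1}\ln M\ll\chi-\chic(\tau)\ll1$, or the unbounded part of the elliptic region, where the spectral curve degenerates in several ways. In particular they give no rate of convergence in $L^2(\R)$ and do not determine the maximum of $|\Psi|$.

\subsection{Main results}
Our approximation is valid at every point of the plane. Define a weight and a local amplitude by
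\begin{equation}
\varrho:=\frac1{1+|\chi|^{1/2}+|\tau|^{1/3}},\qquad
A:=\begin{cases}\Im\alpha+\Im\beta,&\kappa>1,\\ 2\Im\xi,&\frac12\le\kappa\le1,\\0,&\kappa<\frac12.\end{cases}
\end{equation}
For $\kappa>1$, that is for $\chi>\chic(\tau)$, put
\begin{equation}
\nu:=\frac{M\Delta}{2\pi},\qquad n:=\lfloor\nu+\tfrac12\rfloor,\qquad k:=\frac{\beta-\alpha}{4A}.
\end{equation}
The number $\nu$ counts the crests between $\chic(\tau)$ and $\chi$. We will see that $\Re k>0$. Using principal powers, define
\begin{equation}
D_j:=(-1)^j\ee^{-\ii(M\phi+\pi\nu)}k^{2j+1-2\nu},\qquad
\st_j=\st_j(\nu):=\frac{j!\,\ee^{\nu}}{\sqrt{2\pi}\,\nu^{j+1/2}},\qquad
\cS(D):=\frac{2D}{1+|D|^2},
\end{equation}
with $\st_{-1}:=\infty$ and $\cS(\infty):=0$. Note that $\cS(D)=\ee^{\ii\arg D}\sech(\ln|D|)$ is a soliton profile. Finally, let
\begin{equation}\label{e:sharp}
\Psi^\sharp:=\begin{cases}
\displaystyle\breve\Psi+A\sum_{j=n-1}^{n}\big[\cS(\st_jD_j)-\cS(D_j)\big],&\kappa>1,\\[3ex]
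(\pi M)^{-1/2}\eta^{-1}\ee^{-2\ii M(\vartheta(\xi)-\ii)},&\frac12\le\kappa\le1,\\[1ex]
0,&\kappa<\frac12,
\end{cases}
\end{equation}
where $\eta^2=\ii\vartheta''(\xi)$ and $\Im(\eta\xi)>0$.

Throughout, $M$ exceeds an absolute constant. The positive constants $C,c$, and those implied by $O(\diamond)$ and $\asymp$, are independent of $\chi$, $\tau$, and $M$.

\begin{theorem}[Asymptotic behavior in the whole plane]\label{t:main}
For all $(\chi,\tau)\in\R^2$ we have $A\le C\varrho$ and
\begin{equation}\label{e:main}
|q-\Psi^\sharp|\le C\big(AM^{-1}+\varrho\,\ee^{-cM}\big).
\end{equation}
In particular $q=\Psi^\sharp+O(\varrho M^{-1})$ uniformly on $\R^2$. Moreover,
\begin{equation}\label{e:mainL2}
\sup_{\tau\in\R}\|q-\Psi^\sharp\|_{L^2(\R)}\le CM^{-1}.
\end{equation}
\end{theorem}

The estimate \eqref{e:main} is proved in Sections~\ref{s:left} and~\ref{s:right}, and \eqref{e:mainL2} in Section~\ref{s:L2}. We do not claim matching lower bounds for the error of $\Psi^\sharp$. The theorem does, however, determine the error of $\breve\Psi$. Let
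\[
d_j:=\ln\st_j(j+\tfrac12),\qquad\text{so that}\quad d_0=\tfrac12(1-\ln\pi)\quad\text{and}\quad d_j\sim-\frac1{24j}\ \text{ as }j\to\infty.
\]

\begin{theorem}[Exact accuracy of the elliptic wave]\label{t:elliptic}
Everywhere in the region $\chi>\chic(\tau)$,
\begin{equation}\label{e:ell}
|q-\breve\Psi|\le C\Big(\frac{A}{\min\{M,1+\nu\}}+\varrho\,\ee^{-cM}\Big).
\end{equation}
Also $\sup_\tau\|q-\breve\Psi\|_{L^2(\R)}\le CM^{-1/2}$. For fixed $\tau\in\R$ and $j\in\mathbb Z_{\ge0}$, with $\xi_{\mathrm c}:=\xi(\chic(\tau),\tau)$,
\begin{align}
\lim_{M\to+\infty}M\|q-\breve\Psi\|^2_{L^2(\R)}&=8\Im(\xi_{\mathrm c})\sum_{l=0}^\infty\Big(1-\frac{d_l}{\sinh d_l}\Big)>0,\label{e:L2lim}\\
\lim_{M\to+\infty}\ \sup_{\chi:\ j\le\nu\le j+1}|q-\breve\Psi|&=2\Im(\xi_{\mathrm c})\max_{x\in\R}|\sech(x+d_j)-\sech x|.\label{e:suplim}
\end{align}
\end{theorem}

The proof is in Section~\ref{s:elliptic}. By \eqref{e:suplim}, $q-\breve\Psi$ does not tend to zero uniformly, so a correction such as the one in \eqref{e:sharp} is necessary. The same formula shows that the dependence on $\nu$ in \eqref{e:ell} is sharp. For fixed $\tau$, the elliptic wave becomes accurate as soon as $\nu\to\infty$. This means $\chi-\chic(\tau)\gg M^{-1}\ln M$, which is where the soliton layer of \cite{BM} ends.

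Our last result is stated in the original variables and proved in Section~\ref{s:amp}.

\begin{theorem}[Maximum amplitude]\label{t:amp}
As $M\to+\infty$,
\begin{equation}\label{e:max}
\max_{(X,T)\in\R^2}|\Psi(X,T;\mathbf G(a,b))|=\frac8M-\frac{2\ln M}{M^2}+O(M^{-2}).
\end{equation}
Furthermore, for all $X$ and $T$,
\begin{equation}\label{e:decay}
|\Psi(X,T;\mathbf G)|\le\frac{C}{M+|X|^{1/2}+|T|^{1/3}},\qquad
\|\Psi(\diamond,T;\mathbf G)\|_{L^\infty(\R)}\asymp\frac1{M+|T|^{1/3}}.
\end{equation}
\end{theorem}

We use the Deift-Zhou method \cite{DZ}, and we take the $g$-function, the outer parametrix, and the one-soliton parametrix from \cite{BM}. Hermite parametrices at a newly born cut were introduced in random matrix theory \cite{BL,Claeys,Mo} and applied to wave equations in \cite{BT,CG}. A similar gap between elliptic and Hermite asymptotics occurs in Bothner's study of Painlev\'e-II \cite{Bothner}. Fahs and Krasovsky \cite{FK} bridged such a gap for a sine-kernel determinant by letting the degree of a polynomial parametrix grow. Here the degree reaches a fixed multiple of $M$, and we compare the exact and elliptic problems as two nearby jump matrices on one circle. Uniformity at infinity comes from a maximum principle for the outer parametrix and from scale-invariant bounds on the contours.

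\section{Asymptotic behavior in the limit $a\to0$: the case $\chi\le\chic(\tau)$}\label{s:left}

\subsection{Reduction to a triangular jump}
Write $\mathbf F^{[1]}$ for the coefficient of $z^{-1}$ in the expansion of $\mathbf F(z)$ at infinity, and set
\[
\mathbf N^+:=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad \mathbf N^-:=\begin{bmatrix}0&0\\1&0\end{bmatrix},\qquad \mathfrak a:=\ee^{-2M},\qquad\mathfrak b:=\sqrt{1-\mathfrak a^2}.
\]
Let $\Gamma$ be any clockwise Jordan curve around the origin that is symmetric about $\R$. By \cite[Riemann-Hilbert Problem 3]{BM}, $q=2\ii S^{[1]}_{12}$, where $\mathbf S$ is analytic off $\Gamma$, has continuous boundary values, tends to $\I$ at infinity, and satisfies
\begin{equation}\label{e:S}
\mathbf S_+=\mathbf S_-\ee^{-\ii M\vartheta\sigma_3}\begin{bmatrix}\mathfrak b&-\mathfrak a\\\mathfrak a&\mathfrak b\end{bmatrix}\ee^{\ii M\vartheta\sigma_3}\quad\text{on }\Gamma.
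\end{equation}
It has the Schwarz symmetry $\mathbf S(z)=\sigma_2\mathbf S(z^*)^*\sigma_2$. All transformations and parametrices below are specified in $\CC_+$ and extended by this symmetry.

The constant matrix in \eqref{e:S} equals $(\I+\mathfrak a\mathfrak b^{-1}\mathbf N^-)\mathfrak b^{\sigma_3/2}(\I-\mathfrak a\mathbf N^+)\mathfrak b^{\sigma_3/2}$. Choose a disk $|z|<r_*$ containing $\Gamma$, and for $z\in\CC_+$ put
\begin{equation}\label{e:tildeS}
\widetilde{\mathbf S}:=\begin{cases}
\mathbf S\,(\I+\mathfrak a\mathfrak b^{-1}\ee^{2\ii M\vartheta}\mathbf N^-)\mathfrak b^{\sigma_3/2},&z\text{ inside }\Gamma,\\
\mathbf S\,\mathfrak b^{-\sigma_3/2},&z\text{ outside }\Gamma,\ |z|<r_*,\\
\mathbf S,&|z|>r_*.\end{cases}
\end{equation}
This matrix is bounded, because $\Im(-2/z)>0$ in $\CC_+$. Its jump matrix on $\Gamma\cap\CC_+$ is exactly $\I-\ee^{-2\ii M(\vartheta-\ii)}\mathbf N^+$. Let $\Sigma_*$ be the circle $|z|=r_*$ together with its real diameter. On $\Sigma_*$ the jump matrix is $\I+O(\ee^{-2M})$, and on the circle it is diagonal.

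\subsection{Error estimation on variable contours}
Call an arc \emph{$C_0$-regular} if its part in any disk has length at most $C_0$ times the radius. David's theorem \cite{David} states that the Cauchy singular integral operator is bounded on $L^2$ of a regular curve, with a bound that depends only on the regularity constant.

\begin{lemma}\label{l:small}
Let $\Sigma$ be a union of at most $C_0$ bounded, piecewise analytic, $C_0$-regular arcs. Let $\mathbf E$ be bounded and analytic off $\Sigma$, with $\mathbf E(\infty)=\I$ and $\mathbf E_+=\mathbf E_-\mathbf V$ on $\Sigma$. If $\|\mathbf V-\I\|_{L^\infty(\Sigma)}$ is small enough, then
\[
\mathbf E^{[1]}=-\frac1{2\pi\ii}\int_\Sigma(\mathbf V-\I)\dd z+O\big(\|\mathbf V-\I\|_{L^2(\Sigma)}^2\big).
\]
The smallness threshold and the implied constant depend only on $C_0$.
\end{lemma}
\begin{proof}
Joining the arcs by segments embeds $\Sigma$ in one regular curve. Hence the boundary values of the Cauchy transform are bounded operators on $L^2(\Sigma)$, with norms controlled by $C_0$. Since $\mathbf E-\I$ is the Cauchy transform of $\mathbf E_-(\mathbf V-\I)$, we get $\|\mathbf E_--\I\|_{L^2}\le C\|\mathbf V-\I\|_{L^2}$. Now expand the transform at infinity and apply the Cauchy-Schwarz inequality.
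\end{proof}

\subsection{Proof of \eqref{e:main} for $\chi\le\chic(\tau)$}
If $\kappa>0$, write $\xi=r\ee^{\ii\theta}$. The equation $\vartheta'(\xi)=0$ gives
\begin{equation}\label{e:xi}
\chi=\frac{2-8\cos^2\theta}{r^2},\quad\tau=\frac{2\cos\theta}{r^3},\quad\kappa=\frac{4\sin^3\theta}{r},\quad(\Im\xi)^2|\vartheta''(\xi)|=\kappa\sqrt{1+8\cos^2\theta},
\end{equation}
and
\begin{equation}\label{e:circle}
\frac{\partial}{\partial\varphi}\Im\vartheta(r\ee^{\ii\varphi})=\frac4r(\cos\varphi-\cos\theta)(1+2\cos\theta\cos\varphi).
\end{equation}
Thus on the upper semicircle of radius $r$ the positive part of $\Im\vartheta$ is unimodal, with maximum $\kappa$ at $\xi$. If $\kappa=0$, put $r:=\sqrt{6/|\chi|}\in(0,\infty]$. Then $|\tau|\le2r^{-3}$, and for finite $r$ and $0\le\varphi\le\pi$ we have $\Im\vartheta(r\ee^{\ii\varphi})=(2\tau r^2\cos\varphi-4/r)\sin\varphi\le0$. In both cases $|\chi|\le6r^{-2}$ and $|\tau|\le2r^{-3}$, so $\min\{r,20\}\le C\varrho$. If $r>20$, these bounds give $|\vartheta|\le\frac12$ on $|z|=20$.

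Take $\Gamma$ to be the circle of radius $\min\{r,20\}$, and let $r_*$ be twice that radius. If $\kappa<\frac12$, every jump matrix of $\widetilde{\mathbf S}$ is $\I+O(\ee^{-M})$, and Lemma~\ref{l:small} gives
\begin{equation}\label{e:quiet}
\mathbf S^{[1]}=O(\varrho\,\ee^{-M}).
\end{equation}

Now let $\frac12\le\kappa\le1$. Then $r\asymp\sin^3\theta$, $r\le8$, and $A\le C\varrho$. Integrating \eqref{e:circle} over $|\varphi-\theta|\le\frac14\sin\theta$, and using unimodality elsewhere, we find
\[
\Im\vartheta(z)\le\kappa-c\min\{1,A^{-2}|z-\xi|^2\},\qquad z\in\Gamma\cap\CC_+.
\]
Also $A^2|\vartheta''(\xi)|\asymp1$, and $A^3|\vartheta'''(z)|=12A^3|z|^{-4}\le C$ for $|z-\xi|\le A/3$. So Laplace's method applies uniformly in the variable $(z-\xi)/A$. Let $\Gamma'$ be the part of $\Gamma$ within $A/4$ of $\xi$, and let $D$ be the disk $|z-\xi|<A/8$. On $\partial D$ we obtain
\[
p(z):=-\frac1{2\pi\ii}\int_{\Gamma'}\frac{\ee^{-2\ii M(\vartheta(s)-\ii)}}{s-z}\dd s=\frac{\Psi^\sharp}{2\ii(z-\xi)}+O(M^{-1}).
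\]
Near the points where $\Gamma'$ crosses $\partial D$ the exponential is exponentially small, so $\Gamma'$ may be indented there. By \eqref{e:xi},
\begin{equation}\label{e:linear}
|\Psi^\sharp|\le CAM^{-1/2}\ee^{2M(\kappa-1)},\qquad \tfrac12\le\kappa\le1.
\end{equation}
Set $\mathbf E:=\widetilde{\mathbf S}(\I-p\mathbf N^+)$ in $D$ and $\mathbf E:=\widetilde{\mathbf S}$ in the rest of $\CC_+$. Then $\mathbf E$ is analytic in $D$. Its jump matrix is $\I+p\mathbf N^+$ on the clockwise circle $\partial D$, and $\I+O(\ee^{-cM})$ on the remaining arcs of $\Gamma\cup\Sigma_*$. The jump on the reflected circle is lower triangular. Lemma~\ref{l:small} gives $q=2\ii E^{[1]}_{12}=\Psi^\sharp+O(AM^{-1}+\varrho\,\ee^{-cM})$, which is \eqref{e:main}.

\section{Asymptotic behavior in the limit $a\to0$: the case $\chi>\chic(\tau)$}\label{s:right}

\subsection{The spectral curve}\label{s:curve}
We use the following facts from \cite[Sections 2.3--2.5]{BM}.

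\smallskip\noindent(i) On $\chi>\chic(\tau)$ there is a real-analytic function $\lambda$ such that $\gamma:=\tau^2\lambda-\chi<0$ and $|\gamma^2\lambda|<8$. (These inequalities hold in the region $R_{12}$ of \cite[Proposition 2.4]{BM}.) The quartic
\[
R(z)^2:=z^4+\tau\lambda z^3+\big(\tfrac34\tau^2\lambda^2-\tfrac12\chi\lambda\big)z^2+16\tau\gamma^{-3}z+4\gamma^{-2}
\]
has distinct roots $\alpha,\beta\in\CC_+$ and $\alpha^*,\beta^*$, with $\Re\alpha\le\Re\beta$. Both $\alpha$ and $\beta$ tend to $\xi$ as $\chi\downarrow\chic(\tau)$. With $R>0$ on $\R$, the value of $\lambda$ is fixed by
\begin{equation}\label{e:h}
\int_{\alpha^*}^{\alpha}h'(z)\dd z=2\ii,\qquad h'(z):=\frac{2\tau z-\gamma}{z^2}R(z).
\end{equation}

\smallskip\noindent(ii) Five arcs on which $h'(z)\dd z$ is real issue from $\alpha$ and $\beta$ in $\CC_+$. One of them, the \emph{band}, runs from $\alpha$ to $\beta$ and is the branch cut of $R$. The other four join each of $\alpha,\beta$ to each of $0,\infty$. They divide $\CC_+$ into four simply connected domains. We call these $\Omega_\alpha$ (adjacent to $\alpha$ and $\R_-$), $\Omega_\beta$ (adjacent to $\beta$ and $\R_+$), and $\Omega_0,\Omega_\infty$ (the bounded and unbounded domains adjacent to the band).

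\smallskip\noindent(iii) Let $\Gamma_\beta$ be an arc from $\beta$ to $\R_+$ through $\Omega_\beta$. There is an antiderivative $h=\vartheta+g$ of $h'$ such that $g$ is bounded and analytic off the band, $\Gamma_\beta$, and their reflections. It satisfies $g(z^*)=g(z)^*$ and $g(z)=g_1z^{-1}+O(z^{-2})$ at infinity. The real numbers $\phi$ and $\Delta$ are defined by
\begin{equation}
h_++h_-=2\ii+\phi\ \text{ on the band},\qquad h_+-h_-=\Delta\ \text{ on }\Gamma_\beta,
\end{equation}
and $\partial_\chi\Delta=2\pi\ii\big/\!\int_{\beta^*}^\beta R^{-1}\dd z$. The function $u:=\Im h$ vanishes on $\R\setminus\{0\}$ and equals $1$ on the five arcs. Near the band, $u>1$ in $\Omega_0\cup\Omega_\infty$ and $u<1$ in $\Omega_\alpha\cup\Omega_\beta$.

\smallskip
It follows that $\Re h_+$ increases along the band, by $\Delta/2>0$ in total. We rescale the curve by setting, for the rest of this section,
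\[
r:=\sqrt{2/|\gamma|},\qquad t:=\tau r^3,\qquad\mu:=\gamma^2\lambda/8\in(-1,1),\qquad z=rw.
\]
Then $\chi r^2=2+2\mu t^2$. The functions $\hat R(w):=r^{-2}R(rw)$ and $\hat h(w):=rh(rw)$ satisfy
\begin{equation}\label{e:scaled}
\hat R^2=(w^2+\mu tw)^2-2\mu w^2-2tw+1,\qquad\hat h'=2(1+tw)w^{-2}\hat R.
\end{equation}
Let $\ell:=1+|\tau|^{2/3}$, and let $\mathbb K$ be the complete elliptic integral of the first kind.

\begin{lemma}\label{l:curve}
The following hold throughout the region $\chi>\chic(\tau)$.
\begin{itemize}
\item[(a)] $\Re\alpha<\Re\beta$, $|t|\le2$, $|\alpha|+|\beta|\le Cr$, and $1+\mu\le32|k|^2$.
\item[(b)] $A\le2r\le8$ and $r\le C\varrho$. If $A\to8$, then $(\chi,\tau)\to(\frac18,0)$.
\item[(c)] There is an absolute constant $K_0\ge4$ such that $A\le C\chi^{-3/4}$ and $|g_1-4|\le C\chi^{-1/2}$ when $\chi\ge K_0\ell$.
\item[(d)] $\partial_\chi\Delta=\pi|\beta-\alpha^*|/\mathbb K(m)$, where $1-m=|\beta-\alpha|^2/|\beta-\alpha^*|^2$.
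\end{itemize}
\end{lemma}
The proof is in Appendix~\ref{a:curve}.

\subsection{Construction of the contours}\label{s:contours}
\begin{lemma}\label{l:semi}
There is an absolute constant $K$ such that $|\alpha|,|\beta|\le Kr/4$ and $\varphi\mapsto u(Kr\ee^{\ii\varphi})$ has at most two critical points in $(0,\pi)$.
\end{lemma}
\begin{proof}
For large $w$ we have $w\hat h'(w)=2tw^2+(2+2\mu t^2)w+\sum_{j\ge1}c_jw^{-j}$, with $c_j$ real and $|c_j|\le C^j$. In terms of $x=\cos\varphi$, it follows that
\[
r\,\partial_\varphi u=\Re(w\hat h')=2tK^2(2x^2-1)+(2+2\mu t^2)Kx+O(K^{-1}),
\]
where the error is measured in $C^2[-1,1]$. Take $K$ large. If $|t|K^2\ge1$, the second derivative in $x$ has no zero. Otherwise the first derivative has no zero.
\end{proof}

On this semicircle $u$ vanishes at both ends, and it equals $1$ where the two unbounded arcs of (ii) cross. Lemma~\ref{l:semi} therefore has three consequences. First, $\max\{u,0\}$ is unimodal on the semicircle. Second, $u=1$ at only these two points, so the band and $\Omega_0$ lie in $|z|<Kr$. Third, $u$ is negative on at most one side of its maximum. Since $u$ is bounded below on the half-disk, the minimum principle gives
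\begin{equation}\label{e:positive}
u\ge0\ \text{ on }\ \Omega_p\cap\{|z|<Kr\}\quad\text{for at least one }p\in\{\alpha,\beta\}.
\end{equation}

For $p=\alpha,\beta$, follow the path of steepest descent of $u$ from $p$ into $\Omega_p$, where $h'$ has no zeros. The path cannot tend to the pole $z=0$, because $\int|h'||\dd z|$ along it equals the drop in $u$. So it reaches either $\R\setminus\{0\}$ or the semicircle. In the second case, continue along the semicircle to $\R$ in the direction in which $\max\{u,0\}$ does not increase. Call the resulting arc $\Gamma_p$. We take $\Gamma\cap\CC_+$ to consist of $\Gamma_\alpha$, the band, and $\Gamma_\beta$, and we take $r_*:=2Kr$.

The paths of steepest ascent from $\alpha$ and $\beta$ into $\Omega_0$ both end at $0$. Those into $\Omega_\infty$ reach the semicircle, and we stop them there and join them along it. On the joining arc, $u$ is at least the smaller of its two end values. These curves bound a \emph{lens} on each side of the band.

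\begin{lemma}\label{l:regular}
Each of the six steepest paths is $22\pi$-regular.
\end{lemma}
\begin{proof}
Take a line with direction $\ee^{\ii\omega}$, $\sin4\omega\ne0$, that misses $0,\alpha,\beta$. Along its part in $\CC_+$, continue $h-h(\alpha)$ analytically to a function $\tilde h$. Then $\Im\tilde h=\pm(u-1)$. On the line, $|z|^8\Im(\ee^{2\ii\omega}h'(z)^2)$ is a nonzero real polynomial of degree at most $10$. So the half-line splits into at most $11$ intervals on which $\Re\tilde h$ and $\Im\tilde h$ are both strictly monotone. Removing the points where $u=1$ leaves at most $22$ intervals, each inside one of the four domains. Each meets a given steepest path at most once, because $\Re\int h'\dd z$ is single-valued in that domain and constant on the path. Crofton's formula for length now gives the result.
\end{proof}

We also need to know how $\Gamma_\beta$ winds around $\alpha$.

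\begin{lemma}\label{l:wind}
Continue $\arg(z-\alpha)$ from the value $0$ at $z=+\infty$ along $\R_+$ and then back along $\Gamma_\beta$. Its value at $\beta$ lies in $(-\frac\pi2,\frac\pi2)$.
\end{lemma}
\begin{proof}
The value is the same for every arc from $\R_+$ to $\beta$ in the simply connected domain $\Omega_\beta$. It is continuous in $(\chi,\tau)$, since an arc that leaves $\beta$ in the descent direction and has $u<1$ persists under small changes of the parameters. It never equals $\pm\frac\pi2$, by Lemma~\ref{l:curve}(a). So it suffices to consider $\tau=0$. Then $z\mapsto-z^*$ exchanges the disjoint domains $\Omega_\alpha$ and $\Omega_\beta$, and hence $\Re z>0>\Re\alpha$ on $\Omega_\beta$.
\end{proof}

Finally, write $h'(z)=f(z)\sqrt{(z-\alpha)(z-\beta)}$. The function $f$ is analytic and zero-free in $\CC_+$, and \eqref{e:h} gives $|f'/f|\le4/\Im z$. For $p=\alpha,\beta$ we claim that
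\begin{equation}\label{e:lower}
|f(p)|\,(\Im p)^{3/2}(\Im p+|\beta-\alpha|)^{1/2}\ge c.
\end{equation}
Indeed, join $p$ to $\R$ by the segment of slope $\pm1$ directed away from the imaginary axis. On it, $|z|\ge|p|/\sqrt2$, and $|z-p'|\le3|p-p'|$ whenever $\Im p'\le0$. Hence $|f(z)|\le C|f(p)|$ there. The integral of $|h'|$ over the segment is at least $u(p)=1$, and \eqref{e:lower} follows.

\subsection{Use of $g(z)$ and the outer parametrix}\label{s:outer}
Define
\[
\Phi:=\ii M(h-h(\alpha)),\qquad\mathbf U:=(\ii\ee^{\ii M\phi/2})^{\sigma_3},\qquad\mathbf T:=\mathbf U\widetilde{\mathbf S}\ee^{\ii Mg\sigma_3}\mathbf U^{-1}.
\]
Then $\Re\Phi=M(1-u)$, and
\begin{equation}\label{e:recover}
q=-2\ii\ee^{-\ii M\phi}T^{[1]}_{12},\qquad S^{[1]}_{11}=T^{[1]}_{11}-\ii Mg_1.
\end{equation}
Since $h(\alpha)=\ii+\phi/2$, the jump condition on $\Gamma\cap\CC_+$ becomes
\begin{equation}\label{e:Tjump}
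\mathbf T_+=\mathbf T_-\begin{bmatrix}\ee^{\Phi_+-\Phi_-}&\ee^{-\Phi_+-\Phi_-}\\0&\ee^{\Phi_--\Phi_+}\end{bmatrix}.
\end{equation}
Here $\Phi_+=\Phi_-$ on $\Gamma_\alpha$, $\Phi_++\Phi_-=0$ on the band, and $\Phi_+-\Phi_-=2\pi\ii\nu$ on $\Gamma_\beta$. The jump matrix on $\Sigma_*$ is still $\I+O(\ee^{-2M})$, because $g$ is real on $\R$.

\begin{rhp}[Outer parametrix]
Find a Schwarz-symmetric matrix $\breve{\mathbf O}(z)$ such that:
\begin{itemize}
\item[]\textbf{Analyticity:} $\breve{\mathbf O}$ is analytic off the band, $\Gamma_\beta$, and their reflections. Its boundary values are continuous, except for growth $O(|z-p|^{-1/4})$ at each branch point $p$.
\item[]\textbf{Jump conditions:} $\breve{\mathbf O}_+=\breve{\mathbf O}_-(\mathbf N^+-\mathbf N^-)$ on the band, and $\breve{\mathbf O}_+=\breve{\mathbf O}_-\ee^{2\pi\ii\nu\sigma_3}$ on $\Gamma_\beta$.
\item[]\textbf{Normalization:} $\breve{\mathbf O}(\infty)=\I$.
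\end{itemize}
\end{rhp}
This is \cite[Riemann-Hilbert Problem 4]{BM} conjugated by $\mathbf U$. Its unique solution has determinant $1$ and is constructed in \cite[Section 2.7]{BM}. The elliptic wave is, by definition,
\begin{equation}
\breve\Psi:=-2\ii\ee^{-\ii M\phi}\breve O^{[1]}_{12}.
\end{equation}
We will not need the theta-function formula.

\begin{lemma}\label{l:outer}
In the operator norm,
\[
\|\breve{\mathbf O}(z)^{\pm1}\|\le\left|\frac{(z-\alpha^*)(z-\beta^*)}{(z-\alpha)(z-\beta)}\right|^{1/4},\qquad z\in\CC_+.
\]
Consequently $\|\breve{\mathbf O}^{[1]}\|\le A/2$ and $|\breve\Psi|\le A$.
\end{lemma}
\begin{proof}
The jump matrices are constant and unitary, so $\ln\|\breve{\mathbf O}\|$ is subharmonic in $\CC_+\setminus\{\alpha,\beta\}$. By symmetry $\breve{\mathbf O}\in\mathrm{SU}(2)$ on $\R$. Subtracting the logarithm of the asserted bound gives a subharmonic function that is bounded above and vanishes on $\R\cup\{\infty\}$. It is therefore nonpositive. The inverse has the same norm because the determinant is $1$. Finally, $-\ii\breve{\mathbf O}^{[1]}$ is Hermitian and traceless, so $\|\breve{\mathbf O}(\ii y)\|=1+\|\breve{\mathbf O}^{[1]}\|y^{-1}+O(y^{-2})$ as $y\to+\infty$. The bound equals $1+\frac12Ay^{-1}+O(y^{-2})$ there.
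\end{proof}

By Stirling's formula, $\ln\st_{n-1}$ and $\ln\st_n$ are $O(\nu^{-1})$ when $n\ge1$. Since $|\cS|\le1$, it follows that for all $\nu>0$
\begin{equation}\label{e:corr}
|\Psi^\sharp-\breve\Psi|\le\frac{CA}{1+\nu},\qquad|\Psi^\sharp|\le CA.
\end{equation}
We now distinguish the cases $|k|\ge k_0$ and $|k|<k_0$. The small absolute constant $k_0$ is dictated by the second case.

\subsection{Inner parametrices and error estimation for separated branch points}\label{s:airy}
Let $|k|\ge k_0$, so that $|\beta-\alpha|\ge4k_0A$. Open the lenses using the factorization of \eqref{e:Tjump} on the band as
\[
(\I+\ee^{2\Phi_-}\mathbf N^-)(\mathbf N^+-\mathbf N^-)(\I+\ee^{2\Phi_+}\mathbf N^-).
\]
The resulting matrix $\mathbf O$ is bounded and equals $\mathbf T$ outside the lenses. It has the jump of $\breve{\mathbf O}$ on the band and the jump $\I+\ee^{2\Phi}\mathbf N^-$ on the lens boundaries.

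For $p=\alpha,\beta$ and $|z-p|\le k_0\Im p$, write $h'=f_p(z)\sqrt{z-p}$. Then $|f_p'/f_p|\le C/\Im p$, and $|f_p(p)|(\Im p)^{3/2}\ge c$ by \eqref{e:lower}. Therefore the Airy coordinate $\zeta_p:=(2\ii M\int_p^zh'\dd z)^{2/3}$ is conformal with bounded distortion on a disk $|z-p|\le c\Im p$. Inside that disk choose a neighborhood $D_p=\{|\zeta_p|<\text{const}\}$ with
\begin{equation}\label{e:airy}
|z-p|\asymp\Im p\quad\text{and}\quad|\zeta_p|^{3/2}\ge cM\qquad\text{on }\partial D_p.
\end{equation}
The band leaves $D_p$, so $|\int_p^zh'\dd z|<\Delta/2$ in $D_p$. In particular,
\begin{equation}\label{e:nularge}
\nu\ge cM\qquad\text{if }|k|\ge k_0.
\end{equation}

A steepest path from $p$ does not return to $D_p$, because $|u-1|$ increases along it. Nor does it meet the neighborhood of the other branch point. For the descent path this holds because it stays in $\Omega_p$. For the ascent paths it holds because their value of $\Re h$ differs by $\Delta/2$ from the value at the other point.

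Thus $\mathbf O$ has exactly the Airy jumps in $D_p$, up to constant diagonal unitary factors. The standard Airy parametrix (see \cite[Section 2.8]{BM}) has these jumps, and on $\partial D_p$ it equals $\breve{\mathbf O}\,(\I+O(|\zeta_p|^{-3/2}))$. Use it in $D_\alpha\cup D_\beta$, use $\breve{\mathbf O}$ elsewhere, and let $\mathbf E$ be $\mathbf O$ times the inverse of this global parametrix.

By Lemma~\ref{l:outer} and \eqref{e:airy}, $\breve{\mathbf O}^{\pm1}=O(1)$ outside $D_\alpha\cup D_\beta$. There $u\le1-c$ on $\Gamma_\alpha\cup\Gamma_\beta$ and $u\ge1+c$ on the lens boundaries. So the jump matrix of $\mathbf E$ is $\I+O(M^{-1})$ on $\partial D_\alpha\cup\partial D_\beta$, which has length $O(A)$. It is $\I+O(\ee^{-cM})$ on the other arcs, which have length $O(r)$ by Lemma~\ref{l:regular}. Lemmas~\ref{l:small} and~\ref{l:curve}(b) give
\begin{equation}\label{e:E1}
\mathbf E^{[1]}=O(AM^{-1}+\varrho\,\ee^{-cM}).
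\end{equation}
Since $\mathbf T^{[1]}=\mathbf E^{[1]}+\breve{\mathbf O}^{[1]}$, the estimate \eqref{e:main} follows from \eqref{e:recover}, \eqref{e:corr}, and \eqref{e:nularge}. We also get $\mathbf T^{[1]}=O(\varrho)$.

\subsection{Inner parametrix for coalescing branch points}\label{s:hermite}
Now let $|k|<k_0$. On $\CC\setminus[-2\sqrt\nu,+\infty)$, with $\sqrt{\zeta^2-4\nu}\sim\zeta$, define
\[
\Phi_\nu(\zeta):=\frac12\int_{-2\sqrt\nu}^\zeta\sqrt{s^2-4\nu}\dd s,\qquad Z_\nu(\zeta):=-\frac{\zeta+\sqrt{\zeta^2-4\nu}}{2\sqrt\nu}.
\]
Powers of $Z_\nu$ are principal. We need a uniform version of the classical normal form for two turning points \cite{Olver}.

\subsubsection{The conformal coordinate}
Put $z_1:=(\alpha+\beta)/2$ and $z=z_1+\rho As$, with $\rho>0$ small. The branch points are at $s=\pm\epsilon$, where $\epsilon:=2k/\rho$. We seek $\sigma\in\CC$ and $\omega(s)=s+(s^2-\epsilon^2)\psi(s)$ such that $\sigma\sqrt{\omega^2-\epsilon^2}\,\omega'=\sqrt{s^2-\epsilon^2}\,f(z)/f(z_1)$. This equation reads
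\begin{equation}\label{e:ift}
\sigma\big(1+2s\psi+(s^2-\epsilon^2)\psi^2\big)^{1/2}\big(1+2s\psi+(s^2-\epsilon^2)\psi'\big)=f(z)/f(z_1).
\end{equation}
Let $\mathcal W$ be the Banach algebra of power series in $s$ with absolutely summable coefficients. The right side of \eqref{e:ift} is $1+O(\rho)$ in $\mathcal W$. At $(\sigma,\psi,\epsilon)=(1,0,0)$, the derivative of the left side is $(\dot\sigma,\dot\psi)\mapsto\dot\sigma+3s\dot\psi+s^2\dot\psi'$. This is an isomorphism from $\CC\times\{\psi:\psi'\in\mathcal W\}$ onto $\mathcal W$. By the implicit function theorem we can fix $\rho$, and then take $k_0$ small, so that \eqref{e:ift} has a solution with $|\sigma-1|\le\frac1{10}$ and $|\omega'-1|\le\frac1{10}$ on $|s|\le1$.

Set $\zeta(z):=2\sqrt\nu\,\omega(s)/\epsilon$. The differentials of $\Phi$ and $\Phi_\nu\circ\zeta$ are proportional. Both have period $2\pi\ii\nu$ on a clockwise loop around $\{\alpha,\beta\}$, so they are equal. Hence
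\begin{equation}\label{e:normal}
\Phi=\Phi_\nu\circ\zeta,\qquad\nu=2\ii\sigma Mk^2A^2f(z_1).
\end{equation}
In particular $\zeta$ maps the band onto $[-2\sqrt\nu,2\sqrt\nu]$, and it maps the initial parts of $\Gamma_\alpha$ and $\Gamma_\beta$ into the adjacent real rays. The zero $z_0$ of $\zeta$ corresponds to $s=O(\epsilon^2)$, so
\begin{equation}\label{e:z0}
2\Im z_0=A(1+O(|k|^2)),\qquad\zeta'(z_0)=\frac{\sqrt\nu}{kA}(1+O(|k|^2)).
\end{equation}

Let $D$ be the disk $|z-z_0|<\rho\Im z_0$, which is close to $|s|<\frac12$. The arcs $\Gamma_\alpha$ and $\Gamma_\beta$ leave $D$ once and do not return, because at $|s|=1$ they have $\Re\Phi>\max_{\overline D}\Re\Phi$. At the two exit points, $M(1-u)\asymp\nu/|k|^2$. By \eqref{e:positive} this quantity is at most $CM$. By \eqref{e:lower} and \eqref{e:normal} it is at least $cM$. Therefore
\begin{equation}\label{e:scale}
\nu\asymp M|k|^2,\qquad|\zeta|^2\asymp M\ \text{ on }\partial D,\qquad u\le1-c\ \text{ on }(\Gamma_\alpha\cup\Gamma_\beta)\setminus D.
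\end{equation}

Define
\[
B(z):=\frac{z-z_0}{z-z_0^*},\qquad y(z):=-\frac{\sqrt\nu\,B(z)}{\zeta(z)}.
\]
Take $\log B$ to vanish at infinity, with its cut running along $\Gamma$ from $z_0$ through $\beta$ and $\beta^*$ to $z_0^*$. With the principal value of $\log(-\zeta)$, this defines $\log y$ as an analytic function on $|s|<1$, where $|y|\asymp|k|$. We have
\begin{equation}\label{e:logy}
\log y(z_0)=\tfrac12\ii\pi+\log k+O(|k|^2),
\end{equation}
with $\log k$ principal. Indeed, \eqref{e:z0} gives this modulo $2\pi\ii$. To fix the multiple, look at the $+$ side of $\Gamma_\beta$ where it leaves $D$. There $\arg(-\zeta)=-\pi$ and $\arg(z-z_0^*)$ is close to $\pi/2$. By Lemma~\ref{l:wind}, $\arg(z-z_0)$ is close to $\arg k$.

\subsubsection{The Hermite model}
Let $\mathbf Y_n(\zeta)$ be the Fokas-Its-Kitaev matrix \cite{FIK} of the Hermite polynomials for the weight $\ee^{-\zeta^2/2}$. It is analytic off $\R$, has the jump matrix $\I+\ee^{-\zeta^2/2}\mathbf N^+$ on $\R$, and satisfies
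\begin{equation}\label{e:Y}
\mathbf Y_n(\zeta)\zeta^{-n\sigma_3}=\I+\Big(\frac{\ii\,n!}{\sqrt{2\pi}}\mathbf N^+-\frac{\ii\sqrt{2\pi}}{(n-1)!}\mathbf N^-\Big)\zeta^{-1}+O_n(\zeta^{-2}),\qquad\zeta\to\infty.
\end{equation}
Set
\[
\mathbf H_{n,\nu}(\zeta):=(-1)^n(\nu^n\ee^{-\nu})^{-\sigma_3/2}\,\mathbf Y_n(\zeta)\,\ee^{(\Phi_\nu(\zeta)-\zeta^2/4)\sigma_3}.
\]
By \eqref{e:normal}, $\mathbf H_{n,\nu}(\zeta(z))$ has exactly the jump \eqref{e:Tjump} in $D$. Also let
\[
\mathbf K=\mathbf K_\nu(\zeta):=\frac12\begin{bmatrix}\iota+\iota^{-1}&-\ii(\iota-\iota^{-1})\\\ii(\iota-\iota^{-1})&\iota+\iota^{-1}\end{bmatrix},\quad\iota:=\Big(\frac{\zeta-2\sqrt\nu}{\zeta+2\sqrt\nu}\Big)^{1/4},\quad\delta:=\nu-n\in[-\tfrac12,\tfrac12).
\]
Then $\mathbf KZ_\nu^{-\delta\sigma_3}$ has exactly the jumps of $\breve{\mathbf O}$ in $D$. Moreover,
\begin{equation}\label{e:K}
K_{11}=K_{22}=1+O(\nu\zeta^{-2}),\qquad K_{12}=-K_{21}=\ii\sqrt\nu\,\zeta^{-1}\big(1+O(\nu\zeta^{-2})\big),
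\end{equation}
where both error terms are analytic functions of $\nu\zeta^{-2}$ alone. The next lemma compares the two local models, with an error that does not grow with $n$.

\begin{lemma}\label{l:hermite}
Let $\nu>0$, $n=\lfloor\nu+\frac12\rfloor$, and $|\zeta|\ge C\sqrt{1+\nu}$. Each entry of $\mathbf H_{n,\nu}Z_\nu^{\delta\sigma_3}$ equals $1+O(\zeta^{-2})$ times the corresponding entry of
\[
\begin{bmatrix}K_{11}&\st_nK_{12}\\\st_{n-1}^{-1}K_{21}&K_{22}\end{bmatrix},
\]
uniformly in $\nu$ and $\arg\zeta$.
\end{lemma}
The proof is in Appendix~\ref{a:hermite}. By \eqref{e:scale}, the lemma applies on $\partial D$ when $k_0$ is small and $M$ is large.

\subsection{A soliton parametrix and error estimation}
We attach both local models to the exterior of $D$ by the same device.

\begin{rhp}\label{r:glue}
Given a matrix $\mathbf V$ of H\"older class $C^{1/2}(\partial D)$, find a Schwarz-symmetric matrix $\mathbf W(z)$ such that:
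\begin{itemize}
\item[]\textbf{Analyticity:} $\mathbf W$ is analytic off $\partial D$ and its reflection, with continuous boundary values.
\item[]\textbf{Jump condition:} $\mathbf W_+=\mathbf W_-\mathbf V$ on $\partial D$, oriented clockwise.
\item[]\textbf{Normalization:} $\mathbf W(\infty)=\I$.
\end{itemize}
\end{rhp}
Put $\cF[\mathbf V]:=-\ii W^{[1]}_{12}/\Im z_0$. This quantity is unchanged by the real affine map that sends $z_0$ to $\ii$ and $D$ to a fixed disk. H\"older norms are measured after applying this map.

If $\varpi$ is analytic on $\overline D$, the explicit one-soliton solution in \cite[Proposition 3.2]{BM} gives
\begin{equation}\label{e:soliton}
\cF[\I+\varpi B^{-1}\mathbf N^+]=\cS(\varpi(z_0)),\qquad\cF[\I+\varpi B^{-1}\mathbf N^-]=\cS(\varpi(z_0)^*)=\cS(1/\varpi(z_0)).
\end{equation}
Let $\mathscr K$ be the set of these triangular jump matrices for which $\varpi$ is analytic, and bounded by a fixed large constant, on the concentric disk of $\frac32$ times the radius. The corresponding solutions and their inverses are uniformly bounded in $C^{1/2}$. Dividing by them turns Riemann-Hilbert Problem~\ref{r:glue}, for $\mathbf V$ within a fixed small distance of $\mathscr K$, into a small-norm problem. Its Neumann series shows that on this neighborhood the problem is uniquely solvable, $\mathbf W^{\pm1}=O(1)$, and $\cF$ has bounded first and second real Fr\'echet derivatives.

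For $v_\pm\ge0$, consider
\[
\mathbf V(v_+,v_-):=y^{-\delta\sigma_3}\begin{bmatrix}K_{11}&v_+K_{12}\\v_-K_{21}&K_{22}\end{bmatrix}Z_\nu^{-\delta\sigma_3}B^{\delta\sigma_3}.
\]
We have $B/Z_\nu=2y/(1+\sqrt{1-4\nu\zeta^{-2}})$. Together with \eqref{e:K}, this shows that on a fixed annulus around $\partial D$ the entries of $\mathbf V(v_+,v_-)$ are those of
\[
\begin{bmatrix}1&v_+\varpi_+/B\\v_-\varpi_-/B&1\end{bmatrix},\qquad\varpi_+:=-\ii y^{1-2\delta},\quad\varpi_-:=\ii y^{1+2\delta},
\]
multiplied by analytic factors $1+O(|k|^2)$ that do not depend on $v_\pm$. Both $\varpi_\pm$ are $O(1)$, one of them is $O(|k|)$, and the product of their norms is $O(|k|^2)$. By \eqref{e:logy},
\begin{equation}\label{e:varpi}
\ee^{-\ii M\phi}\varpi_+(z_0)=D_n(1+O(|k|^2)),\qquad\ee^{-\ii M\phi}/\varpi_-(z_0)=D_{n-1}(1+O(|k|^2)).
\end{equation}

We use $(v_+,v_-)=(1,1)$ and $(v_+,v_-)=(\st_n,\st_{n-1}^{-1})$. If $n\ge1$ we also use the segment between these points, on which $v_\pm\asymp1$. If $n=0$, then $\st_{-1}^{-1}=0$, and \eqref{e:scale} gives
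\begin{equation}\label{e:n0}
|\st_0\varpi_+|\asymp|\st_0D_0|\asymp M^{\nu-1/2}\le1.
\end{equation}
So in all these cases $\mathbf V(v_+,v_-)$ is within $O(|k|)$ of $\mathscr K$, and $\cF$ is defined there once $k_0$ is small. Define $\mathcal R$ by
\begin{equation}\label{e:R}
2\Im(z_0)\,\ee^{-\ii M\phi}\cF[\mathbf V(v_+,v_-)]=A\big[\cS(v_+D_n)+\cS(D_{n-1}/v_-)+\mathcal R(v_+,v_-)\big].
\end{equation}

\begin{lemma}\label{l:R}
We have $\mathcal R=O(|k|^2)$ and $\mathcal R(\st_n,\st_{n-1}^{-1})-\mathcal R(1,1)=O(M^{-1})$.
\end{lemma}
\begin{proof}
Write $\mathbf p_\pm:=\varpi_\pm B^{-1}\mathbf N^\pm$. Since $\cF[\I]=0$ and $\cF'$, $\cF''$ are bounded,
\[
\cF[\mathbf V]=\cF[\I+v_+\mathbf p_+]+\cF[\I+v_-\mathbf p_-]+O\big(v_+v_-\|\mathbf p_+\|\|\mathbf p_-\|+|k|^2\big).
\]
The function $w\mapsto\cS(\ee^w)$ has bounded first and second derivatives on $\CC$. So \eqref{e:z0}, \eqref{e:soliton}, and \eqref{e:varpi} give $\mathcal R=O(|k|^2)$. If $n=0$, then $|k|^2=O(M^{-1})$ and we are done. If $n\ge1$, then similarly
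\[
\partial_{v_\pm}\cF[\mathbf V]=\cF'[\mathbf V]\mathbf p_\pm+O(|k|^2)=\cF'[\I+v_\pm\mathbf p_\pm]\mathbf p_\pm+O\big(\|\mathbf p_+\|\|\mathbf p_-\|+|k|^2\big),
\]
and hence $\partial_{v_\pm}\mathcal R=O(|k|^2)$. The segment has length $O(\nu^{-1})$, and $|k|^2/\nu\asymp M^{-1}$ by \eqref{e:scale}.
\end{proof}

We first identify the elliptic wave. Consider the matrix equal to $\breve{\mathbf O}B^{\delta\sigma_3}$ outside $D$ and to $\breve{\mathbf O}(y^{-\delta\sigma_3}\mathbf KZ_\nu^{-\delta\sigma_3})^{-1}$ inside. It has no jump on $\Gamma$, because $B^{-\delta\sigma_3}$ has the jump $\ee^{2\pi\ii\nu\sigma_3}$ on $\Gamma_\beta$. Its singularities at the branch points are of order at most $\frac12$ and hence removable. So it solves Riemann-Hilbert Problem~\ref{r:glue} with $\mathbf V=\mathbf V(1,1)$. Thus
\begin{equation}\label{e:ellF}
\breve\Psi=2\Im(z_0)\,\ee^{-\ii M\phi}\cF[\mathbf V(1,1)]
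\end{equation}
holds exactly.

Next let $\mathbf W$ be the solution for $\mathbf V=\mathbf V(\st_n,\st_{n-1}^{-1})$, and define the global parametrix
\[
\breve{\mathbf T}:=\begin{cases}\mathbf Wy^{-\delta\sigma_3}\mathbf H_{n,\nu}(\zeta(z)),&z\in D,\\\mathbf WB^{-\delta\sigma_3},&z\in\CC_+\setminus\overline D.\end{cases}
\]
The matrix $\mathbf E:=\mathbf T\breve{\mathbf T}^{-1}$ is analytic in $D$. On $\partial D$ its jump matrix is
\[
\mathbf W_-\,y^{-\delta\sigma_3}\mathbf H_{n,\nu}B^{\delta\sigma_3}\,\mathbf V^{-1}\mathbf W_-^{-1}=\I+O(M^{-1}),
\]
by Lemma~\ref{l:hermite}, \eqref{e:scale}, and the boundedness of $\mathbf V^{\pm1}$. Outside $D$ we have $\breve{\mathbf T}^{\pm1}=O(1)$, so the remaining jump matrices are $\I+O(\ee^{-cM})$ by \eqref{e:scale}. Lemmas~\ref{l:small} and~\ref{l:regular} give \eqref{e:E1} again. Therefore $\mathbf T^{[1]}=O(\varrho)$, and
\begin{equation}\label{e:qF}
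q=2\Im(z_0)\,\ee^{-\ii M\phi}\cF[\mathbf V(\st_n,\st_{n-1}^{-1})]+O(AM^{-1}+\varrho\,\ee^{-cM}).
\end{equation}
Subtract \eqref{e:ellF} from \eqref{e:qF}, and apply \eqref{e:R} and Lemma~\ref{l:R}. This completes the proof of \eqref{e:main}. The same formulas give
\begin{equation}\label{e:two}
q=A\big[\cS(\st_{n-1}D_{n-1})+\cS(\st_nD_n)\big]+O\big((1+\nu)M^{-1}\big),\qquad|k|<k_0.
\end{equation}

\section{Estimates in $L^2(\R)$ and $L^\infty(\R)$}

\subsection{Completion of the proof of Theorem~\ref{t:main}}\label{s:L2}
By Liouville's theorem, $\mathbf S$ satisfies the Zakharov-Shabat equation $\partial_\chi\mathbf S=-\ii Mz[\sigma_3,\mathbf S]+\ii M[\sigma_3,\mathbf S^{[1]}]\mathbf S$. The coefficient of $z^{-1}$ gives
\[
|q|^2=\partial_\chi\big(2\ii M^{-1}S^{[1]}_{11}\big).
\]
For $\chi\le-K_0\ell$ we have $\kappa=0$, and \eqref{e:quiet} applies. For $\chi\ge K_0\ell$, we combine \eqref{e:recover}, the bound $\mathbf T^{[1]}=O(\varrho)$, and Lemma~\ref{l:curve}(c) to get $2\ii M^{-1}S^{[1]}_{11}=8+O(\chi^{-1/2})$. Hence
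\begin{equation}\label{e:tail}
\int_{|\chi|\ge\chi_1}|q|^2\dd\chi\le C\chi_1^{-1/2},\qquad\chi_1\ge K_0\ell.
\end{equation}
By Lemma~\ref{l:curve}(c) and \eqref{e:corr}, the same bound holds with $A$ or $\Psi^\sharp$ in place of $q$. Since $A^2\le C\varrho^2\le C/(\ell+|\chi|)$, it also follows that
\begin{equation}\label{e:AL2}
\sup_\tau\|A\|_{L^2(\R)}\le C.
\end{equation}
Take $\chi_1=M^4\ell$. The region $|\chi|\ge\chi_1$ contributes $O(M^{-2})$ to $\|q-\Psi^\sharp\|^2_{L^2}$. By \eqref{e:main} and \eqref{e:AL2}, the rest contributes $O(M^{-2}+\ee^{-2cM}\ln M)$. This proves \eqref{e:mainL2}.\qed

\subsection{Proof of Theorem~\ref{t:elliptic}}\label{s:elliptic}
The bound \eqref{e:ell} follows from \eqref{e:main} and \eqref{e:corr}. By Theorem~\ref{t:main}, it suffices to prove the other statements with $\Psi^\sharp$ in place of $q$.

By \eqref{e:nularge}, there is $c_1\in(0,\ee^{-1})$ such that $\nu\le c_1M$ implies $|k|<k_0$. In that range put $L:=-2\ln|k|$. We use \eqref{e:scale}, Lemma~\ref{l:curve}(d), and the expansion $\mathbb K(m)=(1+O(1-m))\ln(4/\sqrt{1-m})$ to obtain
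\begin{equation}\label{e:L}
L=\ln\frac M\nu+O(1),\qquad\frac{\partial\nu}{\partial\chi}=\frac{MA}{L}\big(1+O(|k|^2)\big),\qquad|D_j|=\ee^{L(\nu-j-1/2)}.
\end{equation}
For fixed $\tau$, the function $\nu$ increases strictly from the value $0$ at $\chi=\chic(\tau)$.

The region $\nu\ge c_1M-1$ contributes $O(M^{-2})$ to $\|\Psi^\sharp-\breve\Psi\|^2_{L^2}$, by \eqref{e:corr} and \eqref{e:AL2}. So does the region $\chi\le\chic(\tau)$, by \eqref{e:linear} and $\dd\kappa=\frac12A\dd\chi$. It remains to study the intervals $I_j:=\{\chi:j\le\nu\le j+1\}$ with $j+1\le c_1M$.

On $I_j$ put $L_j:=\ln(M/(j+1))\ge1$ and $x:=L_j(\nu-j-\frac12)$. The sum in \eqref{e:sharp} consists of the term with index $j$ and one with index $j\pm1$. When $\ln\st$ is bounded, $|\cS(\st D)-\cS(D)|\le C|\ln\st|\min\{|D|,|D|^{-1}\}$. This inequality and \eqref{e:L}, together with \eqref{e:n0} when $\nu<\frac12$, give
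\begin{equation}\label{e:dom}
|\Psi^\sharp-\breve\Psi|\le\frac{CA}{j+1}\ee^{-|x|}\qquad\text{on }I_j.
\end{equation}
The part of $I_0$ with $\nu\le\frac14$ therefore contributes $O(M^{-3/2}\ln M)$ to the squared norm. Elsewhere $L=L_j+O(1)$, and
\[
M\dd\chi=\frac{L}{L_jA}\big(1+O(|k|^2)\big)\dd x.
\]
Since $A\le8$, we get $M\int_{I_j}|\Psi^\sharp-\breve\Psi|^2\dd\chi\le C(j+1)^{-2}$. Summing over $j$ proves the $L^2$ bound uniformly in $\tau$.

Now fix $\tau$ and $j$ and let $M\to+\infty$. The interval $I_j$ shrinks to $\chic(\tau)$, so $A\to2\Im\xi_{\mathrm c}$ and $k\to0$ on it. Locally uniformly in $x$ we have $\nu\to j+\frac12$, $L/L_j\to1$, $\ln|D_j|\to x$, and $\ln\st_j\to d_j$. The term with index $j\pm1$ tends to zero. Hence
\[
|\Psi^\sharp-\breve\Psi|\to2\Im(\xi_{\mathrm c})\,|\sech(x+d_j)-\sech x|.
\]
Together with \eqref{e:dom}, this proves \eqref{e:suplim}. Dominated convergence in $x$ and $j$ then proves \eqref{e:L2lim}, because $\int_\R(\sech(x+d)-\sech x)^2\dd x=4(1-d/\sinh d)$.\qed

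\subsection{Proof of Theorem~\ref{t:amp}}\label{s:amp}
By \eqref{e:main}, \eqref{e:linear}, and \eqref{e:corr}, we have $|q|\le C\varrho$. By \eqref{e:tail}, at least half of the total mass $8$ lies in $|\chi|\le C\ell$, so $\|q\|^2_{L^\infty(\R)}\ge c/\ell$. In the original variables these two bounds are \eqref{e:decay}.

We turn to \eqref{e:max}. For $\chi\le\chic(\tau)$ we have $q=O(M^{-1/2})$. In \eqref{e:two}, the moduli $p_1,p_2\in[0,1]$ of the two profiles satisfy $p_1p_2=O(|k|^2)$, because $|D_n/D_{n-1}|=|k|^2$. Since $p_1+p_2\le1+p_1p_2$, we obtain
\begin{equation}\label{e:envelope}
|q|\le A+O\big((1+\nu)M^{-1}\big),\qquad|k|<k_0.
\end{equation}
Use this for $\nu\le M^{1/2}$, and use \eqref{e:ell} with Lemma~\ref{l:outer} for $\nu\ge M^{1/2}$. The result is $|q|\le A+O(M^{-1/2})$ throughout $\chi>\chic(\tau)$. By Lemma~\ref{l:curve}(b), we may therefore restrict attention to the part of this region in a small fixed neighborhood of $(\frac18,0)$.

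There $\Delta\le C(\chi-\chic(\tau))$ by Lemma~\ref{l:curve}, so $s:=\nu/M\asymp|k|^2$ is small. The relations $\chi r^2=2+2\mu t^2$ and $t=\tau r^3$ determine $r$ and $t$ as smooth functions of $(\chi,\tau,\mu)$ near $(\frac18,0,-1)$. The sum $\alpha+\beta$ of the roots in $\CC_+$ is then smooth as well. At $\mu=-1$ we have $\hat R=w^2-tw+1$, so $\alpha=\beta=\xi$ by \eqref{e:xi}. Since $1+\mu=O(s)$, it follows that
\[
A=2\Im\xi+O(s)=8\kappa^{-1}\sin^4\theta+O(s),\qquad\theta=\arg\xi.
\]
Combining this with $\partial_\chi\kappa=\Im\xi$ and \eqref{e:L} gives $\dd\kappa/\dd s=\frac12\ln(1/s)+O(1)$ at fixed $\tau$. Hence $\kappa=1+\frac12s\ln(1/s)+O(s)$, and
\begin{equation}\label{e:Aedge}
A=\big(8-4s\ln(1/s)\big)\sin^4\theta+O(s).
\end{equation}

If $\nu\ge\frac12$, then \eqref{e:envelope} and \eqref{e:Aedge} give $|q|\le8-4s\ln(1/s)+Cs$. This bound decreases in $s$ for small $s$, so $|q|\le8-2M^{-1}\ln M+O(M^{-1})$. If $\nu<\frac12$, put $x:=(\frac12-\nu)\ln M$. Then \eqref{e:two}, \eqref{e:n0}, and \eqref{e:Aedge} give
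\[
|q|\le\Big(8-\frac{2\ln M}{M}+\frac{4x}{M}\Big)\min\{1,C\ee^{-x}\}+O(M^{-1})\le8-\frac{2\ln M}M+O(M^{-1}).
\]
Finally take $\tau=0$, so that $\theta=\pi/2$. By \eqref{e:L}, $|\st_0D_0|=1$ at some point with $\nu=\frac12+O(1/\ln M)$. There one profile in \eqref{e:two} has modulus $1$ and the other is $O(M^{-1})$. So $|q|=A+O(M^{-1})=8-2M^{-1}\ln M+O(M^{-1})$ at that point. Dividing by $M$ gives \eqref{e:max}.\qed

\appendix
\section{Proof of Lemma~\ref{l:curve}}\label{a:curve}
\subsubsection*{The resolvent cubic}
For any $x$, we can write \eqref{e:scaled} as
\begin{equation}\label{e:ferrari}
\hat R^2=(w^2+\mu tw+x)^2-\big[2(x+\mu)w^2+2t(1+\mu x)w+x^2-1\big].
\end{equation}
One quarter of the discriminant of the bracket is
\[
F(x):=t^2(1+\mu x)^2+2(x+\mu)(1-x^2).
\]
Let $\mathcal P$ be the open set of $(\mu,t)\in(-1,1)\times\R$ such that $F(x)<0$ for some $x\in(-1,1)$. For such $x$ the bracket is negative on $\R$, so $\hat R^2$ has no real root. The set $\mathcal P$ is preserved when $|t|$ decreases. It contains the strip $|t|\le\frac12$, because $F(-\frac{1+\mu}2)=\frac14(1-\mu)^2(t^2(2+\mu)^2-3-\mu)$.

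Suppose that $|\mu|<1$ and that $\hat R^2$ has no real root. Let $\hat\alpha,\hat\beta$ be its roots in $\CC_+$, so that $|\hat\alpha\hat\beta|=1$. If their real parts were equal, $\hat R^2$ would be even about $w=-\mu t/2$. Its derivative there is $-2t(1-\mu^2)$, so $t=0$. But $w^4-2\mu w^2+1$ has no imaginary root. Hence we may order the roots with $\Re\hat\alpha<\Re\hat\beta$.

Each splitting of $\hat R^2$ into two monic quadratics writes it as a difference of two squares of the form \eqref{e:ferrari}, where $x$ is the mean of the two constant terms. The roots of $F$ are therefore
\[
x_1=\Re(\hat\alpha\hat\beta),\qquad x_2=\Re(\hat\alpha\hat\beta^*),\qquad x_3=\tfrac12(|\hat\alpha|^2+|\hat\beta|^2).
\]
They satisfy $-1\le x_1<x_2\le1\le x_3$, $2(x_3-x_2)=|\hat\beta-\hat\alpha|^2>0$, and $2(x_3-x_1)=|\hat\beta-\hat\alpha^*|^2$. So $F<0$ on $(x_1,x_2)$, and $(\mu,t)\in\mathcal P$. Comparing the coefficients of $w^3$ and $w^2$ in \eqref{e:scaled} gives
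\begin{equation}\label{e:Im}
(\Im\hat\alpha+\Im\hat\beta)^2=-2(\mu+x_1)\le2(1-\mu),\qquad(\Im\hat\alpha-\Im\hat\beta)^2=-2(\mu+x_2).
\end{equation}
Hence $A\le2r$ and $1+\mu\le x_3-x_2=8|k|^2A^2r^{-2}\le32|k|^2$. On $[-1,1]$ we have $|x+\mu|\le1+\mu x$ and $1-x^2\le2(1+\mu x)$, so $F(x_1)=0$ forces $t^2\le4$. The coefficients of $\hat R^2$ are then bounded, and so are its roots. This proves (a).

\subsubsection*{Periods}
Put $x=\hat R-w^2-\mu tw$ and $Y=2(x+\mu)w+t(1+\mu x)$. By \eqref{e:ferrari}, this maps the spectral curve birationally onto $Y^2=F(x)$, and $\dd w/\hat R=-\dd x/Y$. The interval $[x_1,x_2]$ lifts to a simple closed curve on which this differential has a nonzero imaginary period. So does any Schwarz-symmetric simple arc from $\hat\alpha^*$ to $\hat\alpha$, or from $\hat\beta^*$ to $\hat\beta$. On a torus all such curves are homologous up to sign. Since $x\dd x/Y$ has no residue, we obtain for any constants $c_1,c_2$
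\begin{equation}\label{e:period}
\frac1\ii\int_{\hat\alpha^*}^{\hat\alpha}\frac{c_1(w^2+\mu tw)+c_2}{\hat R}\dd w=\int_{x_1}^{x_2}\frac{c_2-c_1x}{\sqrt{-F(x)}}\dd x,
\end{equation}
and likewise for $\hat\beta$. The sign is fixed by the fact that $\Re\hat R>0$ on the vertical segment. We also have
\begin{equation}\label{e:KK}
\int_{x_1}^{x_2}\frac{\dd x}{\sqrt{-F(x)}}=\frac{2\mathbb K(m)}{|\hat\beta-\hat\alpha^*|},\qquad m=\frac{x_2-x_1}{x_3-x_1}.
\end{equation}
Together with the formula for $\partial_\chi\Delta$ in (iii), this proves (d).

\subsubsection*{Monotonicity}
On $\mathcal P$ define $J(\mu,t):=\frac1{2\ii}\int_{\hat\alpha^*}^{\hat\alpha}\hat h'\dd w$; the integrand has no residues. The condition \eqref{e:h} says that $r=J(\mu,t)$. Differentiating \eqref{e:scaled} gives
\[
\partial_\mu\hat h'=2\,\frac{t^2(w^2+\mu tw)+\mu t^2-1}{\hat R},\qquad
\partial_t\hat h'=\frac{\dd\hat R}{\dd w}+t\,\frac{3\mu(w^2+\mu tw)+2\mu^2-5}{\hat R}.
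\]
By \eqref{e:period},
\[
\partial_\mu J=-\int_{x_1}^{x_2}\frac{1+t^2(x-\mu)}{\sqrt{-F(x)}}\dd x,\qquad
\partial_tJ=-\frac t2\int_{x_1}^{x_2}\frac{5-2\mu^2+3\mu x}{\sqrt{-F(x)}}\dd x.
\]
The last numerator is positive, so $J(\mu,t)\le J(\mu,0)$. The function $J(\mu,0)$ is decreasing. As $\mu\downarrow-1$ with $t=0$, we have $\hat\alpha\to\ii$ and $\hat h'\to2+2w^{-2}$, so $J\to4$. Hence $r\le4$. Since $|\tau|r^3\le2$ and $|\chi|r^2\le10$, we get $r\le C\varrho$.

If $A\to8$, then \eqref{e:Im} forces $r\to4$, $\mu\to-1$, and $A/r\to2$. At $\mu=-1$ the roots of $\hat R^2=(w^2-tw+1)^2$ have imaginary parts $\pm\sqrt{1-t^2/4}$, so $t\to0$. Thus $(\chi,\tau)\to(\frac18,0)$, and (b) is proved.

If $\chi\ge K_0\ell$ with $K_0$ large, then $r^2\le10/\chi$ gives $|t|\le\frac12$. In that strip $\partial_\mu J\le-c$, by \eqref{e:KK}. Also $J\to0$ as $\mu\uparrow1$, because $\Im\hat\alpha\to0$ by \eqref{e:Im} while $|\hat\alpha|\asymp1$. Therefore $1-\mu\le Cr\le C\chi^{-1/2}$, and \eqref{e:Im} gives $A\le C\chi^{-3/4}$. Finally, expanding \eqref{e:scaled} at infinity yields
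\[
g_1=4-2(1-\mu)\big(1-(1+\mu)t^2\big).
\]
This proves (c).\qed

\section{Proof of Lemma~\ref{l:hermite}}\label{a:hermite}
\subsubsection*{The case $\nu=n\ge1$}
Write $\mathbf H_{n,n}(\sqrt n\,s)=\mathbf R_n(s)\mathbf K_1(s)$. The strong asymptotics of the Hermite matrix away from the support of the equilibrium measure \cite[Section 7]{DKMVZ} state that $\mathbf R_n(s)=\I+O(n^{-1})$, uniformly for $|s|\ge3$ and up to both sides of the real axis. For bounded $n$ this follows from \eqref{e:Y}. Also $\mathbf R_n(\infty)=\I$.

On the real rays $|s|\ge3$,
\[
\mathbf R_{n+}-\mathbf R_{n-}=\ee^{-2n\Phi_1}\,\mathbf R_n\mathbf K_1\mathbf N^+\mathbf K_1^{-1}.
\]
The right side involves only the first column of $\mathbf R_n\mathbf K_1$, which has no jump. So it continues analytically to a thin sector around each ray, where it is $O(\ee^{-cn|s|^2})$. Apply Cauchy's formula in $|s|>3$, moving the rays away from $s$ within these sectors. For $|s|\ge4$ this gives
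\[
\mathbf R_n(s)=\I+\mathbf R_n^{[1]}s^{-1}+\mathbf R_n^{[2]}s^{-2}+O(n^{-1}s^{-3}),\qquad\mathbf R_n^{[1]},\mathbf R_n^{[2]}=O(n^{-1}).
\]
The weight is even, so $\mathbf R_n(-s)=\sigma_3\mathbf R_n(s)\sigma_3$. Thus $\mathbf R_n^{[1]}$ is off-diagonal and $\mathbf R_n^{[2]}$ is diagonal.

Now multiply by $\mathbf K_1(s)$ and use \eqref{e:K} and $ns^2=\zeta^2$. Each diagonal entry of $\mathbf H_{n,n}$ is that of $\mathbf K$ times $1+O(\zeta^{-2})$. Each off-diagonal entry is that of $\mathbf K$ times $\text{const}+O(\zeta^{-2})$. By \eqref{e:Y} and the expansion
\[
\Phi_\nu(\zeta)=\tfrac14\zeta^2-\nu\log(-\zeta)+\tfrac12(\nu\ln\nu-\nu)+O(\nu^2\zeta^{-2}),
\]
the two constants are $\st_n(n)$ and $1/\st_{n-1}(n)$. Both are bounded away from zero, so the lemma holds in this case.

\subsubsection*{General $\nu$}
We have $\partial_\nu\Phi_\nu=-\log Z_\nu$ and $\partial_\nu\log Z_\nu=-(2\nu)^{-1}+O(\zeta^{-2})$. Hence
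\[
\partial_\nu\big[\Phi_\nu+(\nu-n)\log Z_\nu\big]=\frac n{2\nu}-\frac12+O(\zeta^{-2}).
\]
Integrate from $n$ to $\nu$, with $\Phi_0:=\zeta^2/4$, $0^0:=1$, and $\mathbf H_{0,0}:=\mathbf Y_0$ when $n=0$. The result is
\[
\mathbf H_{n,\nu}Z_\nu^{\delta\sigma_3}=Q^{-\sigma_3/2}\,\mathbf H_{n,n}\,Q^{\sigma_3/2}\,\ee^{O(\zeta^{-2})\sigma_3},\qquad Q:=\frac{\nu^n\ee^{-\nu}}{n^n\ee^{-n}}.
\]
Let $n\ge1$. By \eqref{e:K}, replacing $n$ by $\nu$ changes $K_{11}$ and $K_{12}/\sqrt\nu$ only by factors $1+O(\zeta^{-2})$. The lemma then follows from the identities
\[
Q^{-1}\sqrt n\,\st_n(n)=\sqrt\nu\,\st_n(\nu),\qquad\frac{Q\sqrt n}{\st_{n-1}(n)}=\frac{\sqrt\nu}{\st_{n-1}(\nu)}.
\]
For $n=0$ it follows from $\mathbf Y_0=\I+\ii(2\pi)^{-1/2}\zeta^{-1}(1+O(\zeta^{-2}))\mathbf N^+$ and $Q^{-1}(2\pi)^{-1/2}=\sqrt\nu\,\st_0(\nu)$.\qed

\begin{thebibliography}{99}
\bibitem{BL} M. Bertola and S. Y. Lee, First colonization of a spectral outpost in random matrix theory, \emph{Constr. Approx.} \textbf{30} (2009). arXiv:0711.3625.
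\bibitem{BT} M. Bertola and A. Tovbis, Universality in the profile of the semiclassical limit solutions to the focusing nonlinear Schr\"odinger equation at the first breaking curve, \emph{Int. Math. Res. Not.} (2010). arXiv:0909.3264.
\bibitem{BB} D. Bilman and R. Buckingham, Large-order asymptotics for multiple-pole solitons of the focusing nonlinear Schr\"odinger equation, \emph{J. Nonlinear Sci.} \textbf{29} (2019), 2185--2229.
\bibitem{BLaM} D. Bilman, T. Laurens, and P. D. Miller, Spectral characterization of rogue waves of infinite order, arXiv:2612.35928.
\bibitem{BLM} D. Bilman, L. Ling, and P. D. Miller, Extreme superposition: rogue waves of infinite order and the Painlev\'e-III hierarchy, \emph{Duke Math. J.} \textbf{169} (2020), 671--760.
\bibitem{BM24} D. Bilman and P. D. Miller, General rogue waves of infinite order: exact properties, asymptotic behavior, and effective numerical computation, \emph{J. Nonlinear Waves}. arXiv:2408.05390.
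\bibitem{BM} D. Bilman and P. D. Miller, Infinite-order rogue waves that are small (but not small in $L^2$), \emph{SIAM J. Math. Anal.}, to appear. arXiv:2508.00070 (numbering follows this version).
\bibitem{Bothner} T. Bothner, Transition asymptotics for the Painlev\'e II transcendent, \emph{Duke Math. J.} \textbf{166} (2017). arXiv:1502.03402.
\bibitem{Claeys} T. Claeys, The birth of a cut in unitary random matrix ensembles, \emph{Int. Math. Res. Not.} (2008). arXiv:0711.2609.
\bibitem{CG} T. Claeys and T. Grava, Solitonic asymptotics for the Korteweg-de Vries equation in the small dispersion limit, \emph{SIAM J. Math. Anal.} \textbf{42} (2010), 2132--2154.
\bibitem{David} G. David, Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{17} (1984), 157--189.
\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, and X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, \emph{Comm. Pure Appl. Math.} \textbf{52} (1999), 1491--1552.
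\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann-Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} \textbf{137} (1993), 295--368.
\bibitem{FK} B. Fahs and I. Krasovsky, Splitting of a gap in the bulk of the spectrum of random matrices, \emph{Duke Math. J.} \textbf{168} (2019). arXiv:1705.10587.
\bibitem{FIK} A. S. Fokas, A. R. Its, and A. V. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, \emph{Comm. Math. Phys.} \textbf{147} (1992), 395--430.
\bibitem{GMM} A. Gkogkou, G. Mazzuca, and K. D. T.-R. McLaughlin, Painlev\'e universality classes for the maximal amplitude solution of the focusing nonlinear Schr\"odinger equation with randomness, arXiv:2602.05101.
\bibitem{Mo} M. Y. Mo, The Riemann-Hilbert approach to double scaling limit of random matrix eigenvalues near the ``birth of a cut'' transition, \emph{Int. Math. Res. Not.} (2008). arXiv:0711.3208.
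\bibitem{Olver} F. W. J. Olver, Second-order linear differential equations with two turning points, \emph{Philos. Trans. Roy. Soc. London Ser. A} \textbf{278} (1975), 137--174.
\bibitem{Suleimanov} B. I. Suleimanov, Effect of a small dispersion on self-focusing in a spatially one-dimensional case, \emph{JETP Lett.} \textbf{106} (2017), 400--405.
\end{thebibliography}
\end{document}
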